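\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Vertical projections in filiform groups]{A sharp projection theorem in the model filiform groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78; 28A80; 53C17}
\keywords{Carnot group, Hausdorff dimension, vertical projections, decoupling}

\begin{document}
\begin{abstract}
A Marstrand-type theorem is proved in the model filiform groups, a sequence of Carnot groups of unbounded step which begins with the Heisenberg and Engel groups. For almost every splitting into a vertical hyperplane and a horizontal line, the vertical projection of a set $A$ has Carnot--Carath\'eodory dimension at least $\min\{\dim A,Q-1\}$. The dimension of a union of horizontal lines is also determined. The main tool is a restricted projection theorem for the osculating flags of the moment curve, which is proved by decoupling.
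\end{abstract}
\maketitle

\section{Introduction}

Let $\PP_N\cong\R^N$ be the space of real polynomials in $t$ of degree less than $N$. Fix $n\ge2$, and let $\F=\R\times\PP_n$ be the model filiform group of step $n$, with product
\[ (x,f)\ast(x',f')=\left(x+x',\,f+f'(\cdot-x)\right). \]
This is the jet space $J^{n-1}(\R,\R)$; see \cite{warhurst}. It is the first Heisenberg group if $n=2$ and the Engel group if $n=3$. The dilations are $(x,f)\mapsto(rx,r^nf(\cdot/r))$. The function
\[ \varrho\left((x,f),(x',f')\right)=\max\left\{|x-x'|,\ \max_{0\le i<n}\big|(f-f')^{(i)}(x)\big|^{1/(n-i)}\right\} \]
is left invariant and homogeneous, and hence comparable to the Carnot--Carath\'eodory metric. Hausdorff dimension in this metric is written $\dim$, and Euclidean Hausdorff dimension is written $\dim_E$. The group has dimension
\[ Q=\dim\F=1+n(n+1)/2. \]

The first layer of $\F$ is identified with $\R^2$ by the homomorphism $\pi(x,f)=(x,y)$, where $y=f^{(n-1)}$. A \emph{vertical hyperplane} $\W$ is the preimage under $\pi$ of a line through the origin; it has dimension $Q-1$. A \emph{splitting} is a pair $(\W,\LL)$, where $\W$ is a vertical hyperplane and $\LL$ is a horizontal one-parameter subgroup not contained in $\W$. The vertical projection $P_{\W,\LL}$ sends $p$ to the unique point of $(p\ast\LL)\cap\W$. A splitting is determined by the two lines $\pi(\W)$ and $\pi(\LL)$, which gives a meaning to ``almost every splitting''. Given an inner product on $\R^2$, the splittings with $\pi(\W)\perp\pi(\LL)$ form the \emph{orthogonal family}, whose projections are denoted by $P_\theta$, $\theta\in[0,\pi)$.

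The study of these maps began in \cite{BDFMT,BFMT}. For $n=2$ it was conjectured in \cite[Conjecture~1.5]{BDFMT} that $\dim P_\theta(A)\ge\min\{\dim A,3\}$ for a.e.~$\theta$. After partial results in \cite{FH,harris1}, F\"assler and Orponen \cite{FO} proved this for $\dim A\le2$ and $\dim A\geq3$, and Harris \cite{harris2} obtained positive area for $\dim A>3$. In the range $2<\dim A<3$, the conjectured bound is known for the packing dimension of the projections \cite{harris3}. For higher step, analogues of the projections were proposed by Jung \cite{jung}, but no sharp almost sure bound seems to have been known. The following theorem gives one in every step, for sets of every dimension.

\begin{theorem}\label{main}
Let $A\subseteq\F$ be analytic, and let $s=\min\{\dim A,Q-1\}$.
\begin{enumerate}
\item For almost every splitting, $\dim P_{\W,\LL}(A)\ge s$.
\item For any inner product, $\dim P_\theta(g\ast A)\ge s$ for a.e.~$(g,\theta)\in\F\times[0,\pi)$.
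\item For almost every $\LL$, $\dim(A\ast\LL)\ge s+1$.
\end{enumerate}
If $\dim A>Q-1$, then for almost every $\LL$ and every complementary $\W$, the set $P_{\W,\LL}(A)$ has positive Haar measure in $\W$.
\end{theorem}

The bounds are sharp; see Section~\ref{remarks}. The theorem concerns a two-parameter family of projections. It gives the inequality conjectured in \cite{BDFMT} for almost every translate of $A$, but it does not prove that conjecture for $A$ itself.

The second result is an exact formula. For a polynomial $F$, let $T_uF\in\PP_n$ be its Taylor polynomial of order $n-1$ at $u$, and let $j_uF=(u,T_uF)$. The curve $u\mapsto j_uF$ is horizontal. The curves with $F\in\PP_{n+1}$ are exactly the horizontal lines on which $x$ is not constant. Let
\[ \beta(\sigma)=\int_0^\sigma\max\{n-\lfloor\tau\rfloor,0\}\,d\tau, \]
so that $\beta$ increases from $0$ to $Q-1$ on $[0,n]$.

\begin{theorem}\label{unions}
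If $N\ge n$ and $S\subseteq\PP_N$ is a nonempty analytic set, then
\[ \dim\{j_uF:F\in S,\ u\in\R\}=1+\beta(\dim_ES). \]
\end{theorem}

For $n=2$ and $\dim_ES\geq1$ this recovers the lower bound of $3$ for Kakeya sets in the Heisenberg group \cite{liu}. Both theorems come from a Euclidean statement. Given weights $w_0\ge\dots\ge w_{N-1}\ge0$, let
\[ \beta_w(\sigma)=\int_0^\sigma w_{\lfloor\tau\rfloor}\,d\tau,\qquad C_u(\delta)=\left\{F\in\PP_N:|F^{(i)}(u)|\le\delta^{w_i}\text{ for }0\le i<N\right\}. \]
If $w_{N-1}\ge1$, the translates of $C_u(\delta)$ are the $\delta$-balls of a metric on $\PP_N$, whose Hausdorff dimension is written $\dim_u$.

\begin{theorem}\label{flags}
Let $N\ge2$ and $w_{N-1}\ge1$. If $S\subseteq\PP_N$ is analytic, then $\dim_uS\le\beta_w(\dim_ES)$ for every $u\in\R$, and equality holds for a.e.~$u$.
\end{theorem}

The map $F\mapsto(F(u),\dots,F^{(k-1)}(u))$ is the projection to the $k$-th osculating space of the moment curve. Gan, Guo and Wang \cite{GGW} proved that these projections obey Marstrand's theorem. Their result, for this curve, corresponds to the weights $(1,\dots,1,0,\dots,0)$ in Proposition~\ref{pointwise} below. Theorem~\ref{flags} treats the whole flag at once, with a different resolution in each coordinate. Covering problems of this kind were introduced under the name multislicing in \cite{BH}, and a parabolic projection problem was studied in \cite{HM}.

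Theorem~\ref{main} cannot be extended to all Carnot groups with two generators without settling a form of the Kakeya conjecture, which has been established in $\R^3$ \cite{WZ} and $\R^4$ \cite{openai}.

\begin{proposition}\label{kakeya}
For each $d\ge1$ there is a metabelian Carnot group with two generators such that, if Theorem~\ref{main}(1) holds in this group, then every bounded Kakeya set in $\R^{d+1}$ has lower box dimension $d+1$.
\end{proposition}

The proof of Theorem~\ref{main} uses the Euclidean Fourier transform, as in \cite{harris1}, and treats the two parameters separately. An $L^2$ argument in $\LL$ shows that the set of cosets of $\LL$ meeting $A$ has large \emph{Euclidean} dimension. Decoupling then shows that, for almost every position of $\W$, the projection has the largest Carnot--Carath\'eodory dimension that the comparison theorem of \cite{BTW} permits. Point-line duality was brought into this problem in \cite{FO}, and for $n=2$ an estimate with the Euclidean metric in the target appears in \cite[Section~2]{harris3}. The use of decoupling to control a set of heavy boxes follows \cite{GGW}.

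Lebesgue measure is denoted by $\mathcal L$ or $|\cdot|$, and $e(z)=e^{2\pi iz}$. A measure is \emph{$s$-Frostman} if balls of radius $r$ have measure $\lesssim r^s$, in the metric under consideration. An analytic set of dimension greater than $s$ carries a nonzero compactly supported $s$-Frostman measure \cite{howroyd}. The Euclidean $\sigma$-energy of $\nu$ is $I_\sigma(\nu)$. For $0<\sigma<N$ it is a constant multiple of $\int_{\R^N}|\widehat\nu(\xi)|^2|\xi|^{\sigma-N}\,d\xi$; see \cite{mattila}.

Section~\ref{background} states the decoupling inequality that will be used. All of the results above are proved in Section~\ref{proofs}, and Section~\ref{remarks} discusses sharpness and open problems.

\section{Background on decoupling}\label{background}

\begin{theorem}[\cite{BDG}; see also \cite{GLYZK}]\label{BDG}
Let $d\ge1$, $p\ge d(d+1)$, $K\ge1$ and $\epsilon>0$. Partition $[0,1)$ into dyadic intervals $I$ of length $\ell$. Suppose that $f_I\in L^p(\R^d)$ has Fourier transform supported within distance $K\ell^d$ of $\{(v,\dots,v^d):v\in I\}$. Then
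\[ \Big\|\sum_I\ell f_I\Big\|_p^p\le C_{d,p,K,\epsilon}\,\ell^{\frac{d(d+1)}2-\epsilon}\sum_I\ell\|f_I\|_p^p. \]
\end{theorem}

For $p=d(d+1)$ this is the $\ell^2$ decoupling theorem combined with H\"older's inequality, or Plancherel's theorem if $d=1$. Larger $p$ follows by the usual interpolation with $p=\infty$. By Fubini's theorem and a change of variables, the inequality remains true on $\R^N$, with the same constant, if the support condition is imposed on any $d$ linearly independent linear functions of the frequency.

A frequency $\xi\in\PP_N^*$ will be identified with the polynomial
\[ q(u)=\left\langle\xi,(u-t)^{N-1}/(N-1)!\right\rangle. \]
By Taylor's formula, for every $u\in\R$,
\begin{equation}\label{dual}
\langle\xi,F\rangle=\sum_{i=0}^{N-1}(-1)^iF^{(i)}(u)\,q^{(N-1-i)}(u).
\end{equation}
Thus $q^{(N-1-i)}(u)$ is, up to sign, the coordinate dual to $F^{(i)}(u)$. A multiplier which is a product of translated and dilated copies of fixed bump functions in these coordinates has a kernel with $L^1$ norm $\lesssim1$.

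\section{Proofs of the lemmas and the main results}\label{proofs}

The first lemma bounds an average of functions whose Fourier supports turn with the osculating flag.

\begin{lemma}\label{average}
Let $N\ge2$, $p=N^2$ and $0\le m<N$. Let $c_j=1$ for $j<m$, let $c_m,\dots,c_{N-1}\ge1$, and put $\lambda=\max_jc_j$. Let $(g_u)_{u\in[0,1]}$ be a measurable family in $L^p(\PP_N)$. Suppose that every $q\in\supp\widehat{g_u}$ satisfies
\[ |q^{(j)}(u)|\le2c_j\ \text{ for all }j,\qquad|q^{(j)}(u)|\ge c_j/2\ \text{ whenever }c_j>1. \]
Then for any $\epsilon>0$,
\begin{equation}\label{averagebound}
\left\|\int_0^1g_u\,du\right\|_p^p\lesssim_\epsilon\lambda^\epsilon\,\frac{c_m}{\lambda^{m+1}}\int_0^1\|g_u\|_p^p\,du.
\end{equation}
\end{lemma}

The idea is as follows. On an interval of length $r$, one term of the Taylor expansion of $q$ usually dominates, so that a derivative of $q$ looks like $(\cdot-u)^d$. These polynomials trace out a moment curve, whose degree $d$ changes only boundedly many times as $r$ decreases. The iteration is a version of the argument of Pramanik and Seeger \cite{PS}; related cone decouplings are proved in \cite{BGHS,GGW}.

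\begin{proof}[Proof of Lemma~\ref{average}]
It may be assumed that $\lambda$ is large in terms of $\epsilon$, and it suffices to obtain a loss of $\lambda^{O(\epsilon)}$. Let $\ell\sim\lambda^{-\epsilon}$ be dyadic, and let $\eta=\ell^N$. Apply a smooth partition of unity at scale $\eta$ in each of the variables $q^{(j)}(u)/c_j$. This splits $g_u$ into $O(\eta^{-N})$ pieces, each with $L^p$ norm $\lesssim\|g_u\|_p$. At a cost of $\lambda^{O(\epsilon)}$, it may therefore be assumed that on $\supp\widehat{g_u}$,
\begin{equation}\label{localised}
q^{(j)}(u)=c_j\left(z_j+O(\eta)\right),\qquad0\le j<N,
\end{equation}
where $z_j=O(1)$ does not depend on $u$, and $|z_j|\sim1$ if $c_j>1$.

For a dyadic interval $I\subseteq[0,1)$ let $g_I=|I|^{-1}\int_Ig_u\,du$, and set
\[ S(r)=\sum_{|I|=r}r\|g_I\|_p^p. \]
Then $S(1)$ is the left-hand side of \eqref{averagebound}, and $S(r)\le S(\ell r)\le\int_0^1\|g_u\|_p^p\,du$ by convexity. Define
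\[ a(r)=\max_{j\ge m}c_jr^{j-m},\qquad\Gamma(r)=\prod_{i=0}^m\max\left\{1,a(r)r^{m-i}\right\}. \]
Then $\Gamma(1)=\lambda^{m+1}$, $\Gamma(r)=c_m$ for $r\le1/\lambda$, and $\Gamma(r)\le\ell^{-N^2}\Gamma(\ell r)$ for all $r$.

Call $r$ \emph{regular} if the interval $[\eta r,r/\eta]$ contains no solution $\rho$ of any of the equations
\[ c_j\rho^j=c_{j'}\rho^{j'},\qquad0\le j<j'<N. \]
Only $O(1)$ of the scales $1,\ell,\ell^2,\dots$ fail to be regular, and no equation of the form $c_j\rho^{j-i}=1$ with $i<m\le j$ has been omitted, since $c_i=1$ for $i<m$. It will be shown that for regular $r$,
\begin{equation}\label{step}
S(r)\lesssim_\epsilon\ell^{-\epsilon}\,\frac{\Gamma(\ell r)}{\Gamma(r)}\,S(\ell r).
\end{equation}
At the other scales, \eqref{step} holds with $\ell^{-N^2}$ in place of $\ell^{-\epsilon}$. The scale $1/\lambda$ is passed after $O(1/\epsilon)$ steps, so multiplying these inequalities gives \eqref{averagebound} with a loss of $\ell^{-O(1)}=\lambda^{O(\epsilon)}$.

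Let $r$ be regular. Let $M\ge m$ be the index attaining the maximum in $a(r)$. Let $i_0\le m$ be the least non-negative integer with $c_Mr^{M-i_0}\ge1$, which exists because $a(r)\ge1$. Put $d=M-i_0$. By regularity the same indices serve on all of $[\ell r,r]$, and so
\begin{equation}\label{gain}
\frac{\Gamma(\ell r)}{\Gamma(r)}=\prod_{i=i_0}^m\ell^{M-i}\ge\ell^{d(d+1)/2}.
\end{equation}
If $d=0$ the ratio is $1$, and \eqref{step} is trivial. Suppose that $d\ge1$. For $j\ge i_0$ with $j\ne M$, the definitions of $M$ and $i_0$ give $c_jr^j\le c_Mr^M$, and regularity improves this to
\begin{equation}\label{dominant}
c_jr^j\le\eta\,c_Mr^M.
\end{equation}
Taking $j=i_0$ shows that $c_M>1$, and hence $|z_M|\sim1$.

Fix a dyadic interval $J=[u_0,u_0+r)$. For a frequency $q$, define
\[ \widetilde q(v')=\frac{q^{(i_0)}(u_0+rv')}{c_Mr^d}. \]
Let $u=u_0+rv\in J$ and $q\in\supp\widehat{g_u}$. By \eqref{localised} and \eqref{dominant}, the $d$-th derivative of $\widetilde q$ at $v$ is $z_M+O(\eta)$, and every other derivative at $v$, including the value, is $O(\eta)$. Therefore
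\[ \widetilde q(v')=z_M\frac{(v'-v)^d}{d!}+O(\eta), \]
in the sense of coefficients. The coefficients of $(v')^{d-1},\dots,(v')^0$ in $\widetilde q$ are linearly independent linear functions of $q$. After multiplication by constants of size $\sim1$ they equal $(v,\dots,v^d)+O(\eta)$. Since $\eta\le\ell^d$ and $p\ge d(d+1)$, Theorem~\ref{BDG} gives
\[ \|g_J\|_p^p\lesssim_\epsilon\ell^{\frac{d(d+1)}2-\epsilon}\sum_{I\subseteq J,\ |I|=\ell r}\ell\|g_I\|_p^p. \]
Summing over $J$ and using \eqref{gain} proves \eqref{step}.
\end{proof}

The next statement is pointwise, so that it can later be applied with $u$ depending on $F$.

\begin{proposition}\label{pointwise}
Let $N\ge2$, $w_0\ge\dots\ge w_{N-1}\ge0$ and $0<\sigma<N$. If $\nu$ is a finite Borel measure on $\PP_N$ with $I_\sigma(\nu)<\infty$, then for $(\nu\times\mathcal L)$-a.e.~$(F,u)\in\PP_N\times\R$,
\begin{equation}\label{localdim}
\liminf_{\delta\to0}\frac{\log\nu\left(F+C_u(\delta)\right)}{\log\delta}\ge\beta_w(\sigma).
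\end{equation}
\end{proposition}

\begin{proof}
By translating the variable $t$, it suffices to consider $u\in[0,1]$. The sets on which $\int|F-F'|^{-\sigma}\,d\nu(F')$ is bounded by a positive integer exhaust $\nu$-almost all of $\PP_N$, and the restriction $\nu'$ of $\nu$ to any one of them is $\sigma$-Frostman. It is enough to prove \eqref{localdim} for $(\nu'\times\mathcal L)$-a.e.~$(F,u)$.

Write $\sigma=k+\kappa$, where $k$ is an integer and $0<\kappa\le1$. Let $\alpha<\beta_w(\sigma)$ and $0<\delta<1/2$. Put $b_i=\delta^{w_i}$ for $i\le k$ and $b_i=1$ for $i>k$, and let
\[ B_u=\left\{F:|F^{(i)}(u)|\le b_i\text{ for all }i\right\}\supseteq C_u(\delta). \]
Define
\[ H_\delta=\left\{(F,u)\in\PP_N\times[0,1]:\nu(F+B_u)>\delta^\alpha\right\}. \]
By the Borel--Cantelli lemma along dyadic $\delta$, it suffices to show that
\begin{equation}\label{heavy}
(\nu'\times\mathcal L)(H_\delta)\lesssim\delta^{\epsilon_0}\qquad\text{for some }\epsilon_0>0.
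\end{equation}

Let $E_u=\{F:\nu(F+2B_u)>\delta^\alpha\}$. By Chebyshev's inequality,
\[ |E_u|\lesssim\delta^{-\alpha}|B_u|\sim\delta^{w_0+\dots+w_k-\alpha}. \]
Let $\psi\ge0$ be a Schwartz function on $\R$ with $\psi\ge1$ on $[-1,1]$ and $\supp\widehat\psi\subseteq[-1,1]$. Set
\[ g_u=\chi_{E_u}\ast\psi_u,\qquad\psi_u(F)=|B_u|^{-1}\prod_i\psi\left(F^{(i)}(u)/b_i\right). \]
If $(F,u)\in H_\delta$ then $F+B_u\subseteq E_u$, so $g_u(F)\ge1$. Also $g_u\ge0$ and $\|g_u\|_p^p\lesssim|E_u|$, where $p=N^2$. Let $m=N-1-k$. By \eqref{dual}, on the support of $\widehat{g_u}$ the quantity $|q^{(j)}(u)|$ is at most $1$ for $j<m$, at most $\delta^{-w_k}$ for $j=m$, and at most $\delta^{-w_0}$ for $j>m$.

An inhomogeneous Littlewood--Paley decomposition in the variables $q^{(j)}(u)$, $j\ge m$, gives $g_u=\sum_cg_{u,c}$, with $O(|\log\delta|^N)$ terms. Here $\|g_{u,c}\|_p\lesssim\|g_u\|_p$, and $g_{u,c}$ satisfies the hypotheses of Lemma~\ref{average} with
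\[ c_m\lesssim\delta^{-w_k},\qquad\lambda\lesssim\delta^{-w_0}. \]
The function $G_c=\int_0^1g_{u,c}\,du$ has Fourier support in a ball of radius $\lesssim\lambda$ about the origin. Hence $|G_c|^p\lesssim|G_c|^p\ast\omega_\lambda$, where $\omega_\lambda(F)=\lambda^N(1+\lambda|F|)^{-N-1}$. The Frostman condition gives $\omega_\lambda\ast\nu'\lesssim\lambda^{N-\sigma}$. By Lemma~\ref{average},
\[ \int|G_c|^p\,d\nu'\lesssim\lambda^{N-\sigma}\|G_c\|_p^p\lesssim\lambda^\epsilon c_m\lambda^{-\kappa}\delta^{w_0+\dots+w_k-\alpha}. \]
Since $c_m\lambda^{-\kappa}\le c_m^{1-\kappa}\lesssim\delta^{-(1-\kappa)w_k}$, the right-hand side is $\lesssim\delta^{\beta_w(\sigma)-\alpha-\epsilon w_0}$. By H\"older's inequality,
\[ (\nu'\times\mathcal L)(H_\delta)\le\sum_c\int|G_c|\,d\nu'\lesssim|\log\delta|^N\delta^{(\beta_w(\sigma)-\alpha-\epsilon w_0)/p}. \]
Taking $\epsilon$ small gives \eqref{heavy}.
\end{proof}

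\begin{proof}[Proof of Theorem~\ref{flags}]
If $0<\sigma<\dim_ES$, then $S$ carries a measure of finite $\sigma$-energy. By Proposition~\ref{pointwise}, Fubini's theorem and the mass distribution principle, $\dim_uS\ge\beta_w(\sigma)$ for a.e.~$u$. This gives the lower bound.

The upper bound is clear if $\dim_ES=N$. Otherwise let $\dim_ES<\sigma\le N$, and write $\sigma=k+\kappa$ as above. For $r\le1$ and $\delta=r^{1/w_k}$, a Euclidean ball of radius $r$ is covered by
\begin{equation}\label{cover}
\lesssim\prod_{i<k}r\delta^{-w_i}=r^\sigma\delta^{-\beta_w(\sigma)}
\end{equation}
translates of $C_u(\delta)$, uniformly for bounded $u$. Hence $\dim_uS\le\beta_w(\sigma)$.
\end{proof}

From now on the weights are $w_i=\max\{n-i,0\}$, so that $\beta_w=\beta$. Let $F,F'\in\PP_N$ and $u,u'\in\R$ lie in bounded sets. For $i<n$, Taylor's theorem gives
\[ (T_uF-T_{u'}F')^{(i)}(u)=(F-F')^{(i)}(u)+O\left(|u-u'|^{n-i}\right), \]
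and therefore
\begin{equation}\label{jets}
\varrho(j_uF,j_{u'}F')\sim|u-u'|+\max_{0\le i<n}\big|(F-F')^{(i)}(u)\big|^{1/(n-i)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{unions}]
Let $U$ be the set in the theorem. If $\dim_ES\ge n$, the upper bound is just $\dim U\le Q$. Otherwise let $\dim_ES<\sigma\le n$. By countable stability, $F$ and $u$ may be confined to bounded sets. Divide the range of $u$ into intervals of length $\delta$, and apply \eqref{cover} at one point of each. By \eqref{jets}, the jets of the polynomials in a Euclidean $r$-ball are covered by $\lesssim r^\sigma\delta^{-1-\beta(\sigma)}$ balls of radius $\lesssim\delta$. Hence $\dim U\le1+\beta(\sigma)$.

The lower bound is clear if $\dim_ES=0$. Otherwise let $0<\sigma<\dim_ES$, and let $\nu$ be a measure on $S$ of finite $\sigma$-energy. Take its support so small that $|(F-F')^{(i)}(u)|\le1$ for all $i$, all $u\in[0,1]$ and all $F,F'\in\supp\nu$. Let $\widetilde\nu$ be the image of $\nu\times\mathcal L|_{[0,1]}$ under $(F,u)\mapsto j_uF$. By \eqref{jets},
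\[ \widetilde\nu\left(B(j_uF,\delta)\right)\lesssim\delta\,\nu\left(F+C_u(K\delta)\right) \]
for some constant $K$. By Proposition~\ref{pointwise}, $\widetilde\nu$ has lower local dimension at least $1+\beta(\sigma)$ almost everywhere. Hence $\dim U\ge1+\beta(\sigma)$.
\end{proof}

The horizontal lines will now be written in coordinates. Let
\[ \gamma_x(t)=\frac{(t-x)^n-t^n}{n!}\in\PP_n,\qquad\LL_a=\{(h,-a\gamma_h):h\in\R\},\qquad a\in\R. \]
The $\LL_a$ are the horizontal one-parameter subgroups, apart from the one contained in $\{x=0\}$. Define $\Pi_a:\F\to\PP_n$ by
\[ \Pi_a(x,f)=f+a\gamma_x. \]
Since $\gamma_h(\cdot-x)=\gamma_{x+h}-\gamma_x$, the fibres of $\Pi_a$ are the left cosets of $\LL_a$. If $F=\Pi_a(p)$, then
\begin{equation}\label{coset}
p\ast\LL_a=\{(u,F-a\gamma_u):u\in\R\}=\left\{j_u\left(F+at^n/n!\right):u\in\R\right\}.
\end{equation}

\begin{lemma}\label{energy}
Let $\mu$ be a compactly supported measure on $\F$ which is $s$-Frostman with respect to $\varrho$. Suppose that $x$ lies in a dyadic interval $J_0$ of length $1$ for $\mu$-a.e.~$(x,f)$. Let $\nu_a=\Pi_{a\#}\mu$.
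\begin{enumerate}
\item If $s\le Q-1$, $\sigma>0$ and $\beta(\sigma)<s$, then $I_\sigma(\nu_a)<\infty$ for a.e.~$a$.
\item If $s>Q-1$, then $\nu_a\in L^2$ for a.e.~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a Schwartz function with $\supp\widehat\psi\subseteq[-1,1]$ and $|\psi|\ge1$ on a given compact interval. For $\lambda\ge2$, let
\[ \mathcal E(\lambda)=\int|\psi(a)|^2\int_{|\xi|\le\lambda}|\widehat{\nu_a}(\xi)|^2\,d\xi\,da. \]
For $\xi\in\PP_n^*$ and $1\le j\le n$, put
\[ \phi_\xi(x)=\langle\xi,\gamma_x\rangle,\qquad\xi_j(x)=\left\langle\xi,\frac{(t-x)^{n-j}}{(n-j)!}\right\rangle=(-1)^j\phi_\xi^{(j)}(x). \]
Then $\langle\xi,f\rangle=\sum_j\xi_j(x)f^{(n-j)}(x)$ for every $x$.

Call a dyadic interval $J\subseteq J_0$ \emph{admissible} for $\xi$ if $|\xi_j(x)|\le|J|^{-j}$ for all $x\in J$ and $1\le j\le n$. Let $\mathcal J_\xi$ be the set of maximal admissible intervals. These partition $J_0$, and they have length $\gtrsim1/\lambda$ if $|\xi|\le\lambda$.

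The sets $\phi_\xi(J)+[-1,1]$, $J\in\mathcal J_\xi$, have bounded overlap. To see this, assume that $J_0$ is not admissible, and fix $z\in\R$. The oscillation of $\phi_\xi$ on an admissible interval is at most $1$. Thus every $J$ whose set contains $z$ lies in one of the at most $n$ components $K$ of
\[ \{x\in J_0:|\phi_\xi(x)-z|\le2\}. \]
By equivalence of norms on polynomials of degree at most $n$, $|\phi_\xi^{(j)}|\lesssim|K|^{-j}$ on $3K$ for $j\ge1$. If $|J|/|K|$ were smaller than a constant depending on $n$, the parent of $J$ would be admissible. Hence each $K$ contains $\lesssim1$ of the intervals, as claimed.

Write $\widehat{\nu_a}(\xi)=\sum_{J\in\mathcal J_\xi}G_J(a,\xi)$, where
\[ G_J(a,\xi)=\int_{\{x\in J\}}e\left(-\langle\xi,f\rangle-a\phi_\xi(x)\right)d\mu(x,f). \]
As a function of $a$, $\psi G_J$ has Fourier support in the closure of $-\phi_\xi(J)+[-1,1]$. By Plancherel's theorem and the bounded overlap,
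\begin{equation}\label{orthogonal}
\int|\psi(a)\widehat{\nu_a}(\xi)|^2\,da\lesssim\sum_{J\in\mathcal J_\xi}\int|\psi(a)G_J(a,\xi)|^2\,da.
\end{equation}

Let $J$ have length $r$ and centre $x_J$. Put $\ell_j=\max\{r^j,1/\lambda\}$, and
\[ D_J=\left\{f\in\PP_n:|f^{(n-j)}(x_J)|\le\ell_j\text{ for }1\le j\le n\right\}. \]
If $|\xi|\le\lambda$ and $J\in\mathcal J_\xi$, then $\xi$ lies in a box $R_J$ of the form $|\xi_j(x_J)|\lesssim1/\ell_j$. The indicator of $R_J$ has a non-negative majorant whose Fourier transform is supported in $D_J$ and is $\lesssim|D_J|^{-1}$. Hence
\[ \int_{R_J}|G_J(a,\xi)|^2\,d\xi\lesssim|D_J|^{-1}(\mu\times\mu)\left\{x,x'\in J,\ f-f'+a(\gamma_x-\gamma_{x'})\in D_J\right\}. \]
For $x,x'\in J$ the polynomial $\gamma_x-\gamma_{x'}$ lies in a bounded multiple of $D_J$. The right-hand side is therefore $\lesssim(1+|a|)^n\mu\{x\in J\}\,M(r)$, where
\[ M(r)=\sup_{|J|=r}\ \sup_{f\in\PP_n}\frac{\mu\left(J\times(f+D_J)\right)}{|D_J|}. \]
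Integrating \eqref{orthogonal} in $\xi$ and summing over $J$ gives
\begin{equation}\label{sumr}
\mathcal E(\lambda)\lesssim\sum_{1/\lambda\lesssim r\le1}M(r),
\end{equation}
where $r$ is dyadic.

For any $\delta\in[r,1]$, the set $J\times(f+D_J)$ is covered by $\lesssim\prod_j\max\{1,\ell_j\delta^{-j}\}$ balls of radius $\delta$. Thus
\begin{equation}\label{Mbound}
M(r)\lesssim\delta^s\prod_{j=1}^n\frac{\max\{1,\ell_j\delta^{-j}\}}{\ell_j}.
\end{equation}
The choice $\delta=r$ gives $M(r)\lesssim r^{s-(Q-1)}$. If $s>Q-1$, then \eqref{sumr} is bounded independently of $\lambda$, which proves (2).

For (1), write $s=\beta(\sigma')$, where $\sigma'=k+\kappa\le n$, $k$ is an integer and $0<\kappa\le1$. Let $\delta=\lambda^{-1/(n-k)}$. Since $Q-1-s\le(n-k)(n-\sigma')$, for $r\ge\delta$ the previous bound gives
\[ M(r)\lesssim\delta^{s-(Q-1)}\le\lambda^{n-\sigma'}. \]
For $r<\delta$, apply \eqref{Mbound} with this $\delta$. The maximum in \eqref{Mbound} equals $1$ for $j\le n-k$, and is at most $\lambda^{-1}\delta^{-j}$ for $j>n-k$. Since $\ell_j\ge1/\lambda$,
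\[ M(r)\lesssim\lambda^n\delta^s\prod_{j>n-k}\lambda^{-1}\delta^{-j}=\lambda^{n-k}\delta^{\kappa(n-k)}=\lambda^{n-\sigma'}. \]
Hence $\mathcal E(\lambda)\lesssim\lambda^{n-\sigma'}\log\lambda$. Summing over dyadic $\lambda$ shows that $\int|\psi(a)|^2I_\sigma(\nu_a)\,da$ is finite for $0<\sigma<\sigma'$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\dim A>Q-1$. By Frostman's lemma and Lemma~\ref{energy}(2), $\Pi_a(A)$ has positive Lebesgue measure for a.e.~$a$. If $(\W,\LL_a)$ is a splitting, then $\Pi_a$ restricts to a diffeomorphism from $\W$ to $\PP_n$, which maps $P_{\W,\LL_a}(A)$ onto $\Pi_a(A)$. This proves the last statement of the theorem.

If $s=0$, parts (1)--(3) are clear for nonempty $A$. Otherwise let $0<\alpha<s'<s$, and let $\sigma\in(0,n)$ satisfy $\beta(\sigma)=\alpha$. It suffices to prove (1)--(3) with $\alpha$ in place of $s$. Let $\mu$ be a nonzero $s'$-Frostman measure on $A$ as in Lemma~\ref{energy}. By restriction, it may be assumed that $\mu$ is carried either by $\pi^{-1}(0)$ or by its complement.

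By Lemma~\ref{energy}(1), $I_\sigma(\nu_a)<\infty$ for a.e.~$a$. In particular $\dim_E\Pi_a(A)\ge\sigma$, and (3) follows from \eqref{coset} and Theorem~\ref{unions}.

Let $\mathcal G$ be the set of $(p,a,u)\in\F\times\R\times\R$ such that
\[ \liminf_{\delta\to0}\frac{\log\nu_a\left(\Pi_a(p)+C_u(\delta)\right)}{\log\delta}\ge\alpha. \]
The limit may be taken along dyadic $\delta$, so $\mathcal G$ is a Borel set. By Proposition~\ref{pointwise} with $N=n$, its complement is $(\mu\times\mathcal L\times\mathcal L)$-null.

For $ab\ne1$, let $P_{a,b,c}$ be the projection along the cosets of $\LL_a$ onto the affine vertical hyperplane $\{x=by+c\}$. If $\pi(p)=(x,y)$, the point with parameter $u$ in \eqref{coset} has image $(u,y-ax+au)$ under $\pi$. Thus $P_{a,b,c}(p)$ is the point of \eqref{coset} with parameter
\begin{equation}\label{offset}
u=u(p,a,b,c)=\frac{c+b(y-ax)}{1-ab}.
\end{equation}
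By \eqref{jets}, for $p\in\supp\mu$ and this value of $u$,
\[ \left(P_{a,b,c\,\#}\mu\right)\left(B(P_{a,b,c}(p),\delta)\right)\le\nu_a\left(\Pi_a(p)+C_u(K\delta)\right), \]
where $K$ does not depend on $p$ or $\delta$. By the mass distribution principle,
\begin{equation}\label{criterion}
(p,a,u(p,a,b,c))\in\mathcal G\text{ for $\mu$-a.e.~$p$}\quad\Longrightarrow\quad\dim P_{a,b,c}(A)\ge\alpha.
\end{equation}

The maps $P_{a,b,0}$ are the projections of all splittings outside a null set. If $\mu$ is carried by $\pi^{-1}(0)$, then (1) is immediate, since every vertical projection fixes this subgroup pointwise. Otherwise, for $\mu$-a.e.~$p$, $y-ax\ne0$ for all but at most one $a$. For such $p$ and $a$, the map $b\mapsto u(p,a,b,0)$ is a nonconstant M\"obius transformation, so preimages of null sets are null. By Fubini's theorem, the hypothesis of \eqref{criterion} holds with $c=0$ for a.e.~$(a,b)$. This proves (1).

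For (2), apart from finitely many $\theta$, $P_\theta=P_{a,b,0}$, where $a=a(\theta)$ is a local diffeomorphism and $b=b(\theta)$. If $\pi(g)=(x_g,y_g)$, then
\[ P_\theta(g\ast p)=g\ast P_{a,b,c}(p),\qquad c=by_g-x_g. \]
For fixed $p$ and $\theta$, \eqref{offset} is a nonconstant affine function of $\pi(g)$. By Fubini's theorem, the hypothesis of \eqref{criterion} holds for a.e.~$(g,\theta)$. Left translations are isometries, so this proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kakeya}]
Let $\mathfrak m$ be the quotient of $\R[z_1,z_2]$ by the ideal spanned by the monomials of degree at least $2d$, and those of degree $2d-1$ with an even power of $z_1$. Make $\R X\oplus\R Y\oplus\mathfrak m$ a Lie algebra by letting $\mathfrak m$ be abelian and setting
\[ [X,Y]=1\in\mathfrak m,\qquad[X,m]=z_1m,\qquad[Y,m]=z_2m. \]
It is stratified and generated by $X$ and $Y$, with the monomials of degree $j$ in layer $j+2$. Let $U$ be the span of $z_1^{2i}z_2^{2d-2-2i}$, $0\le i<d$. It lies in layer $w=2d$, the space $V=z_1U$ is the top layer $w+1$, and $z_2U=0$. Identify $U$ and $V$ with $\R^d$, so that multiplication by $z_1$ is the identity. On $\exp(U\oplus V)$, the distance of $(u,v)$ from the identity is $\sim\max\{|u|^{1/w},|v|^{1/(w+1)}\}$.

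Let $A=\exp(X)\exp(S)$ with $S\subseteq U\oplus V$. Consider the splitting with $\LL=\exp\R(X+aY)$ and $\W=\{x=by\}$, and put $\tau=1-ab$. The projection acts on $A$ as right multiplication by $\exp(-(X+aY)/\tau)$. Since $e^{\ad(X+aY)/\tau}(u,v)=(u,v+u/\tau)$, the projection of $A$ is a left translate of the exponential of
\[ S_\tau=\{(u,v+u/\tau):(u,v)\in S\}. \]

Suppose that some bounded Kakeya set in $\R^{d+1}$ has lower box dimension less than $d+1$. A suitable finite union $K$ of translates of a dilate of it contains a segment $\{(y(v)+\tau v,\tau):1\le\tau\le2\}$ for each $v\in[0,1)^d$, with $y$ bounded. There are $\eta>0$ and reciprocals of integers $\delta_k$ such that the $\delta_k$-neighbourhood of $K$ has volume at most $\delta_k^\eta$. By passing to a subsequence,
\[ \delta_{k+1}\le\delta_k^2\le1/4,\qquad\prod_{l<k}\delta_l^{-d}\le\delta_k^{-\eta/4}. \]
Let $\Lambda_k=\delta_k\mathbb Z^d\cap[0,1)^d$, and let $N_k(\tau)$ be the number of $\delta_k$-grid cubes meeting $\{v+y(v)/\tau:v\in\Lambda_k\}$. Then $\int_1^2N_k(\tau)\,d\tau\lesssim\delta_k^{\eta-d}$. By the Borel--Cantelli lemma, for a.e.~$\tau\in[1,2]$, $N_k(\tau)\le\delta_k^{\eta/2-d}$ for all large $k$.

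For $v\in[0,1)^d$, define $\zeta_k\in\mathbb Z^d$ and $v_k\in\Lambda_k$ by $v\in\delta_k^w(\zeta_k+v_k+[0,\delta_k)^d)$. Let
\[ u(v)=\sum_l\delta_l^w\,y(v_l),\qquad S=\{(u(v),v):v\in[0,1)^d\}. \]
Then $A$ is Borel and $\dim A\ge(w+1)d$, as is seen by projecting to $v$. If $u_k'$ is the sum over $l<k$, then $u(v)=u_k'+O(\delta_k^w)$ and
\[ v+u(v)/\tau=\delta_k^w\zeta_k+u_k'/\tau+\delta_k^w\left(v_k+y(v_k)/\tau\right)+O\left(\delta_k^{w+1}\right). \]
There are at most $\delta_k^{-\eta/4}$ values of $u_k'$ and $\delta_k^{-wd}$ values of $\zeta_k$. So $S_\tau$ is covered by $\delta_k^{-\eta/4-wd}N_k(\tau)$ balls of radius $\lesssim\delta_k$. Therefore the projection of $A$ has dimension at most $(w+1)d-\eta/4$ for a positive measure set of splittings. The vertical hyperplanes have dimension greater than $(w+1)d$, so Theorem~\ref{main}(1) fails in this group.
\end{proof}

\section{Remarks and further questions}\label{remarks}

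\begin{enumerate}
\item The lower bounds in Theorem~\ref{main} are attained in every dimension. Let $S\subseteq\PP_n$ be compact with $\dim_ES=\sigma$. By Theorem~\ref{flags}, $A=\{u\}\times S$ has dimension $\beta(\sigma)$ for a.e.~$u$. Each $\Pi_a(A)$ is a translate of $S$, so $\dim(A\ast\LL_a)=1+\beta(\sigma)$ by Theorem~\ref{unions}. The parameter \eqref{offset} is a Lipschitz function of $\Pi_a(p)$. Hence \eqref{cover} and \eqref{jets} give $\dim P_{a,b,c}(A)\le\beta(\sigma)$ whenever $ab\ne1$.
\item The method does not show that $g$ can be taken to be the identity in Theorem~\ref{main}(2). In the orthogonal family the parameters $a$ and $u$ cannot be varied independently, whereas Lemma~\ref{energy} averages in one and Proposition~\ref{pointwise} in the other. It would be interesting to settle this case in the Engel group.
\item Proposition~\ref{kakeya} depends on $\ad X$ having several nontrivial Jordan blocks, while in $\F$ it has one. This raises the question of whether Theorem~\ref{main} holds in every Carnot group in which a generic horizontal vector has a single nontrivial block. An example is the free nilpotent group of rank $2$ and step $3$. It has no abelian vertical hyperplane, so the Euclidean Fourier transform does not apply in the same way.
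\end{enumerate}

\end{document}
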